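\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Covering radii of projections of the Leech lattice]{Covering radii of projections of the Leech lattice: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Projecting the Leech lattice along a primitive vector $v$ gives a
$23$-dimensional lattice $\Lambda_{24}(v)^*$. Dutour Sikiri\'c and Rybnikov
bounded its squared covering radius by $2-1/(4\|v\|^2)$. By a computer search
they showed that only $\Lambda_{23}^*$ attains the bound, and that it does so
at one orbit of Delaunay polytopes, with $64$ vertices and $2688$ symmetries.
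We prove the whole theorem without a computer. The search is replaced by the
fact that suitable integer multiples of a deep hole are again deep holes.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\RR^n$ be a lattice. The lattice points nearest to a point $c$
are the vertices of a \emph{Delaunay polytope} $D_L(c)$. The largest distance
from a point to $L$ is the \emph{covering radius}, and a point at that
distance is a \emph{deep hole}. The \emph{norm} of a vector $x$ is $\|x\|^2$,
and $\Iso L$ is the group of affine isometries of $L$.

The Leech lattice $\Lambda=\Lambda_{24}$ is even and self-dual, and its
minimal vectors have norm $4$ and form one orbit. Conway, Parker and Sloane
\cite{CPS} found its covering radius and its $23$ types of deep holes. Smith
\cite{Smi} bounded the covering radius of $\Lambda_{23}^*$, the projection of
$\Lambda$ along a minimal vector. Dutour Sikiri\'c and Rybnikov
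\cite[Theorem 1]{DR} extended the bound to every primitive vector $v$ and
settled the case of equality.

The bound itself takes a few lines; the difficulty is the case of equality.
In \cite{DR}, the only proof we know of, a program runs through the subsets of
$25$ independent vertices of each of the $23$ holes, extracts candidates for
$v$, tests each projected sphere for emptiness, and sorts the survivors into
orbits. We start from the same classification of deep holes and argue as
follows.
\begin{enumerate}
\item Equality produces an infinite arithmetic progression of deep holes of
$\Lambda$, and suitable multiples of it consist of deep holes too.
\item Hence $\langle\alpha,2v\rangle=\pm1$ for every root $\alpha$ of the hole
whose height is prime to the Coxeter number.
\item This makes $v$ so short that it is minimal and the hole has type
$\sA_3^8$. The rest is read off from the glue code of $\sA_3^8$.
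\end{enumerate}

Sections 1.1 and 1.2 list the classical facts that we use. Section 2 states
the theorem and carries out (1) and (2). Section 3 determines the norm of $v$
and the type of the hole. Section 4 describes the resulting Delaunay polytope.

\subsection{Root systems}
All roots have norm $2$; see \cite[Chapter VI]{Bou} for what follows. Take an
irreducible root system with simple roots $f_1,\dots,f_n$, highest root $-f_0$
and Coxeter number $h$. The vectors $f_0,\dots,f_n$ form its \emph{extended
diagram}, and there are positive integers $m_l$ with
\begin{equation}\label{marks}
\sum_{l=0}^n m_lf_l=0,\qquad \sum_{l=0}^n m_l=h.
\end{equation}
The Weyl vector $\rho$ has scalar product $1$ with each simple root. The
\emph{height} $\hgt\alpha=\langle\alpha,\rho\rangle$ of a root is an integer
with $0<|\hgt\alpha|<h$. The hyperplanes $\langle\alpha,x\rangle\in\ZZ$ cut
space into \emph{alcoves}. Each alcove is given by $n+1$ inequalities
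$\langle\beta_l,x\rangle+k_l>0$, with roots $\beta_l$ and integers $k_l$ such
that
\begin{equation}\label{alcove}
\sum_{l=0}^n m_l\bigl(\langle\beta_l,x\rangle+k_l\bigr)=1
\quad\text{for all }x.
\end{equation}

\subsection{Deep holes of the Leech lattice}
We need three facts from \cite{CPS,CS82} and \cite[Chapters 16, 23--25]{CS};
see also \cite{Bor,Shi}.

\smallskip
(H1) The covering radius of $\Lambda$ is $\sqrt2$. For a deep hole $z$, call
the vectors of norm $2$ in $\Lambda-z$ the \emph{vertex vectors}. They form
the extended diagrams of the components of a root system $R(z)$ of rank $24$,
and all components have the same Coxeter number $h$. There are $23$ types, and
the holes of each type form one orbit under $\Iso\Lambda$. The types with $h$
even and a component of type $\sA$ are $\sA_1^{24}$ and the seven in
Table~\ref{bounds}.

\smallskip
(H2) (The holy construction.) The simple roots of $R(z)$ can be chosen among
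the vertex vectors so that $\rho/h\in\Lambda-z$; we always make such a choice.
For type $\sA_3^8$ there is the following model in $(\RR^4)^8$. Let
$\tau(a,b,c,d)=(d,a,b,c)$. The vertex vectors are the $\tau^s(-1,1,0,0)$,
placed in one of the eight blocks. Put $g=\frac18(-3,-1,1,3)$, and for
$w\in(\ZZ/4)^8$ let $g_w$ have blocks $\tau^{w(a)}g$. Then $\Lambda-z$ consists
of the integer combinations, with coefficient sum $1$, of the vertex vectors
and the $g_w$ with $w\in G$. The \emph{glue code} $G$ is generated by
\[
w_0=(3;2,0,0,1,0,1,1),\quad w_1=(3;1,2,0,0,1,0,1),\quad\dots,\quad w_6,
\]
where the last seven entries are shifted cyclically. It is self-dual, it
contains $\one=(1;1,\dots,1)=\sum w_a$, and modulo $2$ it is the self-dual
extended Hamming code $H$.

\smallskip
(H3) The stabilizer in $\Iso\Lambda$ of a hole of type $\sA_3^8$ has order
$688128=2^{11}\cdot336$.

\section{The lattices $\Lambda_{24}(v)^*$}

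Let $v\in\Lambda$ be primitive. Its norm $N$ is even and at least $4$. Write
$\Lambda_{24}(v)=\Lambda\cap v^\perp$, and let $p$ be the orthogonal projection
onto $v^\perp$. Since $\Lambda$ is self-dual, $\Lambda_{24}(v)^*=p(\Lambda)$.

\begin{theorem}[Dutour Sikiri\'c and Rybnikov]\label{main}
Put $r(v)=\sqrt{2-1/(4N)}$.

(i) Every point of $v^\perp$ is within distance $r(v)$ of $\Lambda_{24}(v)^*$.

(ii) The covering radius of $\Lambda_{24}(v)^*$ equals $r(v)$ if and only if
$N=4$, that is, if and only if this lattice is $\Lambda_{23}^*$. The Delaunay
polytopes of $\Lambda_{23}^*$ of circumradius $r(v)$ form one orbit, and each
has $64$ vertices and $2688$ symmetries.
\end{theorem}

\begin{proof}[Proof of (i)]
This is the argument of \cite{DR}. Every point of $v^\perp$ is $p(z)$ for some
$z$ with $\langle z,v\rangle\in\frac12+\ZZ$. For $y\in\Lambda$ we have
\begin{equation}\label{pyth}
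\|y-z\|^2=\|p(y)-p(z)\|^2+\frac{\langle y-z,v\rangle^2}{N}
\geq\|p(y)-p(z)\|^2+\frac1{4N},
\end{equation}
and by (H1) the left side is at most $2$ for some $y$.
\end{proof}

Call $(z,v)$ an \emph{extremal pair} if $\langle z,v\rangle\in\frac12+\ZZ$ and
$p(z)$ is at distance $r(v)$ from $p(\Lambda)$. To prove (ii) we classify these
pairs. If $(z,v)$ is extremal then $z$ is a deep hole, by \eqref{pyth}. The
same holds for all the points
\[
z_k=z+kv/N,\qquad k\in\ZZ,
\]
because the pairs $(z_k,\pm v)$ are extremal as well.

\begin{lemma}\label{multiples}
Let $z$ be a deep hole of $\Lambda$ with Coxeter number $h$, and let $i\in\ZZ$.

(i) The roots of $R(z)$ of height $\equiv i\pmod h$ lie in $\Lambda-iz$.

(ii) If $i$ is prime to $h$, or if $h\nmid i$ and $R(z)$ has a component of
type $\sA$, then $iz$ is a deep hole.
\end{lemma}

\begin{proof}
Every vertex vector is congruent to $-z$ modulo $\Lambda$. So a root $\alpha$
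is congruent to $-(\hgt\alpha)z$, and $hz\in\Lambda$ by \eqref{marks}. This
gives (i).

For (ii) it is enough to find, in one component, roots $\beta_l$ of height
$\equiv i$ with $\sum m_l\beta_l=0$. Indeed, every $y\in\Lambda-iz$ other than
the $\beta_l$ then satisfies
\begin{equation}\label{average}
\|y\|^2+2=\frac1h\sum_l m_l\|y-\beta_l\|^2\geq4.
\end{equation}
In a component $\sA_{h-1}$ take the roots $e_{l+i}-e_l$, $l\in\ZZ/h$. If
$ij\equiv1\pmod h$, take any component. The point $x=j\rho/h$ lies on none of
the hyperplanes of Section 1.1, so it lies in an alcove. Each bracket in
\eqref{alcove} is then a positive integer multiple of $1/h$. As $\sum m_l=h$,
each equals $1/h$. Thus $j\hgt\beta_l\equiv1\pmod h$, and the linear part of
\eqref{alcove} gives $\sum m_l\beta_l=0$.
\end{proof}

Both ingredients of this proof are old. The use of a positive relation to show
that a sphere is empty comes from \cite{CPS}, and the alcove argument goes back
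to Kostant's work on principal elements \cite{Kos}. We apply them as follows.

\begin{lemma}\label{key}
Let $(z,v)$ be extremal and let $\alpha$ be a root of $R(z)$. Then
$\langle\alpha,2v\rangle=\pm1$ in each of the following cases:

(i) $\hgt\alpha$ is prime to $h$;

(ii) $\hgt\alpha$ is odd, $N=4$, and every $R(z_k)$ has a component of type
$\sA$.

\noindent Moreover, $h$ is even.
\end{lemma}

\begin{proof}
Suppose that $i\equiv\hgt\alpha\pmod h$ is prime to $N$ and that all $iz_k$ are
deep holes. Then $i$ is odd and $\alpha\in\Lambda-iz$, so
$\langle\alpha,2v\rangle$ is an odd integer. If $ij\equiv1\pmod N$ then
$\alpha\mp v/N\in\Lambda-iz_{\pm j}$. Therefore
\[
2\leq\Bigl\|\alpha\mp\frac vN\Bigr\|^2=2+\frac{1\mp\langle\alpha,2v\rangle}{N}
\]
for both signs, and $\langle\alpha,2v\rangle=\pm1$.

In case (i), the Chinese remainder theorem gives $i\equiv\hgt\alpha\pmod h$
prime to $N$ and to the Coxeter numbers of all $23$ types, so
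Lemma~\ref{multiples} applies. In particular $\langle f,2v\rangle=\pm1$ for
the vertex vectors $f$, and \eqref{marks} shows that $h$ is even. This holds
for every $z_k$, so in case (ii) Lemma~\ref{multiples} applies to
$i=\hgt\alpha$.
\end{proof}

\section{The type of an extremal pair}

We first bound the part of $2v$ that lies in one component. Euler's function
is denoted by $\varphi$.

\begin{lemma}\label{short}
Let $R$ be an irreducible root system of rank $n$ with even Coxeter number $h$.
Let $x$ be a vector in its span with $\langle\alpha,x\rangle=\pm1$ for all
roots $\alpha$ of height prime to $h$. Then
\[
\|x\|^2\leq(n+1)/2,
\]
unless $R$ has type $\sA$ and $\langle\alpha,x\rangle=3$ for some root
$\alpha$ of odd height. In this exceptional case
$\|x\|^2\leq 9h/4-4\varphi(h)$.
\end{lemma}

\begin{proof}
For every integer $a$ there is an integer $b$ with $a+b$ and $a-b$ prime to
$h$: modulo each prime $q\mid h$, take $b\equiv1$ if $q\mid a$ and $b\equiv0$
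otherwise. We may assume $0\leq b\leq h/2$.

\emph{Type $\sA$.} The coordinates $x_a$, $a\in\ZZ/h$, have sum $0$, and
$e_a-e_b$ has height $\equiv a-b$. Consecutive coordinates differ by $\pm1$, so
$x_a-x_b\equiv a-b\pmod 2$. Every even residue is a sum of two units, so
$|x_a-x_b|\leq2$ when $a-b$ is even. Hence the coordinates take at most four
values. Note that $\|x\|^2=\sum(x_a-\mu)^2-h\mu^2$ for every $\mu$.

If the values lie in a set $\{\mu-1,\mu,\mu+1\}$, then every second coordinate
is $\mu$, and $\|x\|^2\leq h/2=(n+1)/2$. Otherwise the values are
$\mu\pm\frac12$, $\mu\pm\frac32$, and we are in the exceptional case. If
$x_a-x_b=3$ then $a-b$ is odd and not a unit, so each of the two extreme values
occurs at most $h/2-\varphi(h)$ times. Thus
$\|x\|^2\leq h/4+4(h/2-\varphi(h))$.

For the other types we use the usual orthonormal coordinates
$x_0,\dots,x_{n-1}$. Call $(a,b)$ \emph{good} if $e_a+e_b$ and $e_a-e_b$ are
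roots of height prime to $h$. In that case $\{|x_a|,|x_b|\}=\{0,1\}$.

\emph{Type $\sD_n$.} Here $h=2n-2$ and $\rho=(0,1,\dots,n-1)$. By the first
paragraph every index is in a good pair. Since $x_{a+1}-x_a=\pm1$, the numbers
$|x_a|$ are alternately $0$ and $1$, and $\|x\|^2\leq(n+1)/2$.

\emph{Type $\sE_6$.} Here $h=12$ and $\rho=(0,1,2,3,4,4\sqrt3)$. The pairs
$(0,1)$, $(2,3)$, $(3,4)$ are good, so $|x_0|,\dots,|x_4|$ alternate in the same
way. The roots
\[
\tfrac12\bigl(1,\pm(1,1,1,1),\sqrt3\bigr),\qquad
\tfrac12\bigl(-1,\pm(1,1,1,-1),\sqrt3\bigr)
\]
have heights $11,1$ and $7,5$. Adding them in pairs gives
$|x_0|+\sqrt3\,|x_5|\leq2$. So $\|x\|^2\leq3+\frac13$ if $|x_0|=1$, and
$\|x\|^2\leq2+\frac43$ if $x_0=0$.

\emph{Type $\sE_7$.} Here $h=18$ and $\rho=(0,1,\dots,5,17/\sqrt2)$. The pairs
$(0,1)$, $(2,3)$, $(3,4)$, $(0,5)$ are good, so $|x_0|,\dots,|x_5|$ alternate.
The root $\sqrt2\,e_6$ has height $17$, so $\|x\|^2=3+\frac12$.

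\emph{Type $\sE_8$.} Here $h=30$ and $\rho=(0,1,\dots,6,23)$. The pairs
$(0,1)$, $(3,4)$, $(5,6)$, $(6,7)$ are good. So either all $|x_a|$ alternate and
$\|x\|^2=4$, or $(x_0,x_1,x_2,x_3)=\pm(0,1,2,1)$. The latter is impossible:
the roots
\[
\tfrac12(-1,1,1,1,-1,-1,-1,1),\qquad\tfrac12(1,-1,-1,-1,-1,-1,-1,1)
\]
have heights $7$ and $1$, and their difference gives
$|x_1+x_2+x_3-x_0|\leq2$.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\sA_3^8$&$\sA_5^4\sD_4$&$\sA_7^2\sD_5^2$&$\sA_9^2\sD_6$&
$\sA_{11}\sD_7\sE_6$&$\sA_{15}\sD_9$&$\sA_{17}\sE_7$\\\hline
$16$&$24.5$&$14$&$16.5$&$18.5$&$13$&$20.5$\\\hline
\end{tabular}
\medskip
\caption{The bounds of Lemma~\ref{short}, summed over the components. For type
$\sA$ the larger of the two bounds is used.}\label{bounds}
\end{table}

\begin{lemma}\label{type}
If $(z,v)$ is extremal, then $N=4$, the hole $z$ has type $\sA_3^8$, and each
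block of $2v$ is a cyclic shift of $(-1,0,1,0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}(i), Lemma~\ref{short} applies to the projection $x$ of $2v$
on each component of $R(z)$. The norms of these projections add up to
$4N\geq16$. Type $\sA_1^{24}$ would give $4N=12$. A type with no component
$\sA$ has at most six components and would give $4N\leq(24+6)/2=15$. So $z$,
and likewise every $z_k$, has one of the types in Table~\ref{bounds}.

Suppose that $N\geq6$. By the table, $4N=24$ and the type is $\sA_5^4\sD_4$.
On $\sD_4$ the vector $x$ is $(\pm1,0,\pm1,0)$ or $(0,\pm1,0,\pm1)$, so it has
norm $2$ and $\langle\rho,x\rangle\in\{\pm2,\pm4\}$. On each $\sA_5$ it must
then have the largest allowed norm $11/2$. It therefore takes four values and
is a cyclic shift of $\frac12(-3,-1,1,3,1,-1)$. Hence $x_{a+3}=-x_a$ and
\[
\langle\rho,x\rangle=\sum_{a=0}^5 a\,x_a=3(x_3+x_4+x_5)\in\tfrac32\ZZ.
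\]
Adding up, $\langle\rho,2v\rangle\notin\frac32\ZZ$. But $\rho/6\in\Lambda-z$ by
(H2), so $\langle\rho,2v\rangle\in6\ZZ$, a contradiction.

Thus $N=4$, and Lemma~\ref{key}(ii) excludes the exceptional case of
Lemma~\ref{short}. If $R(z)$ has $m$ components, we get $16\leq(24+m)/2$. So
$m\geq8$, the type is $\sA_3^8$, and $\|x\|^2=2$ on every component. In the
notation of the proof of Lemma~\ref{short} this means $\mu=0$, so $x$ is a
cyclic shift of $(-1,0,1,0)$.
\end{proof}

\section{The largest Delaunay polytopes of $\Lambda_{23}^*$}

We finish the proof of Theorem~\ref{main}(ii). Fix a hole $z$ of type
$\sA_3^8$, in the model (H2). Put $u=\frac12(-1,0,1,0)$, and for
$t\in(\ZZ/4)^8$ let $u_t$ have blocks $\tau^{t(a)}u$. This vector has norm $4$.
Its scalar product is $\frac12$ with $16$ vertex vectors and $-\frac12$ with
the other $16$. By Lemma~\ref{type}, every extremal pair at $z$ has the form
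$(z,u_t)$.

\subsection{Existence}
Let $\nu(t)$ count the entries of $t$ equal to $2$ or $3$. Since
$\langle g,\tau^su\rangle$ is $\frac14$ for $s=0,1$ and $-\frac14$ for $s=2,3$,
\begin{equation}\label{glue}
\langle g_{-w},u_t\rangle=2-\tfrac12\nu(t+w).
\end{equation}
By (H2) and self-duality, $u_t\in\Lambda$ if and only if this number lies in
$\frac12+\ZZ$ for all $w\in G$. Now $2\nu(t)\equiv t\cdot t-t\cdot\one\pmod4$,
so $\nu(t+w)\equiv\nu(t)+t\cdot w\pmod2$ for $w\in G$. Hence
\begin{equation}\label{admissible}
u_t\in\Lambda\iff\nu(t)\text{ is odd and }(t\bmod2)\in H.
\end{equation}
There are $2^4\cdot2^7=2^{11}$ such $t$.

Each of them gives an extremal pair $(z,v)$, $v=u_t$. We have to show that
$\|p(y)\|^2\geq\frac{31}{16}$ for $y\in\Lambda-z$. Adding a multiple of $v$, we
may assume that $|\langle y,v\rangle|$ is $\frac12$ or $\frac32$. In the first
case $\|p(y)\|^2\geq2-\frac1{16}$. In the second case $y$ is not a vertex
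vector, so $\|y\|^2>2$. The identity in \eqref{average}, taken over the four
vertex vectors of a block, gives $\|y\|^2\in\frac12\ZZ$. Therefore
$\|p(y)\|^2\geq\frac52-\frac9{16}=\frac{31}{16}$.

\subsection{Uniqueness}
We show that the stabilizer of $z$ is transitive on these $2^{11}$ vectors. For
$w\in G$, the block rotation $(\tau^{w(a)})_a$ preserves $\Lambda-z$ and maps
$u_t$ to $u_{t+w}$. By \eqref{admissible} we may therefore assume that $t=2b$,
where $b$ is a binary word of odd weight. Such a word is at distance $1$ from
$H$, so after adding an element of $2G$ it has weight $1$.

A permutation of the blocks that preserves $G$ also preserves $\Lambda-z$. It
remains to see that these permutations are transitive on the eight positions
$\infty,0,\dots,6$. This is known, $G$ being the octacode \cite{HKCSS}, and it
is quickly checked. The cycle $(0\,1\,\dots\,6)$ preserves $G$. So does
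$(\infty\,0)(1\,5)(2\,3)(4\,6)$, which sends the basis $\one,w_0,w_1,w_2$ to
$\one$, $\one-w_0$, $w_1+2w_2$, $w_2+2w_4$.

By Lemma~\ref{type} and (H1), $\Iso\Lambda$ is thus transitive on all extremal
pairs, and by (H3) the stabilizer of a pair has order $336$. An isometry taking
$(z,v)$ to $(z',v)$ induces an isometry of $p(\Lambda)$ taking $p(z)$ to
$p(z')$. So the Delaunay polytopes of circumradius $r(v)$ form one orbit.

\subsection{Vertices and symmetries}
Take $t=(2;0,\dots,0)$ and $v=u_t$. Put $L=p(\Lambda)$, $D=D_L(p(z))$ and
$\ell=z+\RR v$. Let $V_k$ be the set of $y\in\Lambda$ at distance $r(v)$ from
$\ell$ with $\langle y,v\rangle=k$. By \eqref{pyth}, $V_k\cup V_{k+1}$ is the
vertex set of one of the holes $z_j$. Lemma~\ref{type}, applied to that hole,
gives $|V_k|=16$. As $V_{k+4}=V_k+v$, the map $p$ is a bijection from
$V_0\cup\dots\cup V_3$ onto the vertex set of $D$. So $D$ has $64$ vertices.

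Let $\Gamma$ be the stabilizer of $\ell$ in $\Iso\Lambda$. It is transitive on
the extremal pairs $(z_k,\pm v)$, and there are eight of these modulo the
translations $\ZZ v$. Hence
\[
|\Gamma/\ZZ v|=8\cdot336=2688.
\]
This group acts faithfully on $L$, because the reflection in $v^\perp$ does not
preserve $\Lambda$. Every element of $\Iso L$ lifts to $\Iso\Lambda$. This is
clear for translations, while a linear isometry acts on $L/L^*\simeq\ZZ/4$ by a
sign $\varepsilon$ and extends by $v\mapsto\varepsilon v$. So $\Gamma/\ZZ v$ is
the stabilizer of $D$ in $\Iso L$.

Finally, $D$ has no other isometries, because its vertices affinely generate
$L$. Indeed, for $w=0,w_0,\dots,w_6$ we have $\nu(t+w)=1$ and
$\|g_{-w}\|^2=\frac52$, so by \eqref{glue} the point $z+g_{-w}$ projects to a
vertex of $D$. So does $z+f$ for each vertex vector $f$. By (H2) it is now
enough that the vectors
\[
g_{w+w'}-g_w-g_{w'}+g_0,\qquad w,w'\in G,
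\]
lie in the lattice $Q_0$ generated by the differences of vertex vectors. They
lie in $\Lambda$ and in the root lattice $Q$. The group $Q/Q_0$ is generated by
any vertex vector $f$, and $4f\in Q_0$ by \eqref{marks}. Since
$\langle f,g_0-f\rangle\in\frac14+\ZZ$, the order of $f$ modulo $\Lambda$ is
$4$. Thus $Q\cap\Lambda=Q_0$, and Theorem~\ref{main} is proved. \qed

\medskip
\noindent\emph{Remark.}
The arXiv version of \cite{DR} has a second theorem proved by computer, which
assigns lamination number $5$ to two polytopes. We have left it aside because
it does not hold as stated there. The vertices of these polytopes are the
minimal vectors $y$ with $\langle y,v\rangle=s$, where $\|v\|^2=6$ and $s=1$ or
$2$. Write $v=a+b$ with $a,b$ minimal. Then $y\neq a,b$, so
$s-2\leq\langle y,a\rangle\leq2$, and at most four laminae are needed. This has
no bearing on Theorem~\ref{main}.

\end{document}
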